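\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
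\newcommand{\tT}{\widetilde{T}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{Complex multiplication and fundamental groups of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ihara and Nakamura showed that the arithmetic fundamental group of a Shimura variety can have non-geometric automorphisms. We study how much of the variety this group still determines. In rank at least two we prove that it determines the universal cover, and hence the dimension, which the geometric fundamental group does not. We give a necessary condition, in terms of local groups and Dynkin diagrams, for two locally symmetric varieties to have commensurable arithmetic fundamental groups, and we show that it is sufficient when the congruence kernels are finite. It follows that many unitary Shimura varieties can be reconstructed up to finite \'etale covers. On the other hand, arbitrarily many pairwise non-commensurable compact Shimura threefolds can have the same arithmetic fundamental group.
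\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In his letter to Faltings \cite{Gr}, Grothendieck predicted that certain varieties $X$ over a number field $K$ can be reconstructed from the exact sequence
$$1\to \pi_1(X_{\Qb})\to \pi_1(X)\to \Gal_K\to 1.$$
Among his candidates were the hyperbolic curves and the moduli spaces of polarized abelian varieties. Our aim is to test this prediction on the following class, to which the latter belong.

\begin{defi}
A \emph{locally symmetric variety} over a number field $K\subset\C$ is a variety $X/K$ with $X_\C\cong\Gamma\backslash D$, where $(G,D)$ is a connected Shimura datum, $G$ is adjoint and $\Q$-simple, and $\Gamma\subset G(\Q)^+$ is a torsion-free arithmetic subgroup. The \emph{rank} of $X$ is the real rank of $G$.
\end{defi}

The rank is one exactly when $D$ is a complex ball. We do not require $\Gamma$ to be a congruence subgroup.

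\subsection{Earlier work}
For hyperbolic curves the prediction was proved by Nakamura, Tamagawa and Mochizuki (see \cite{Ta,Mo}). There are positive results for varieties built from curves, for example those of Schmidt and Stix \cite{SS} and of Carlson \cite{Ca}. For Shimura varieties, Ihara and Nakamura \cite{IN} combined the congruence subgroup property with the theory of canonical models. They showed that the fundamental groups of Siegel and Hilbert modular varieties have too many automorphisms compatible with the Galois action. Patrikis, Voloch and Zarhin \cite{PVZ} showed that the section conjecture fails for $\mathcal A_g$. These results leave open the reconstruction problem itself: which locally symmetric varieties have the same arithmetic fundamental group?

For the \emph{geometric} fundamental group, which is the profinite completion $\widehat\Gamma$, the question is well understood in higher rank. This group determines $G$ at the finite places, but in general not at the real place: see Aka \cite{Aka}, Kammeyer and Kionke \cite{KK}, and Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS}. It does not even determine $\dim X$, as we recall in Section \ref{sec:appl}. Milne and Suh \cite{MS} obtained non-homeomorphic Shimura varieties with the same geometric fundamental group by Galois conjugation.

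\subsection{Dynkin diagrams and our results}
Let $\tG$ be the simply connected cover of $G$, let $Z_G$ be its centre, and let $\Delta_G$ be the Dynkin diagram of $G_{\Qb}$. The group $\Gal_\Q$ acts on $\Delta_G$ and on $Z_G(\Qb)$, and an isomorphism of diagrams induces an isomorphism of centres. The Hodge cocharacter $\mu$ of a point of $D$ is a fractional cocharacter of $\tG$, so it defines an element
$$z_G=\exp(2\pi i\mu)\in Z_G(\Qb).$$
We say that $\pi_1(X)$ and $\pi_1(Y)$ are \emph{commensurable over $\Gal_K$} if they have open subgroups which are isomorphic compatibly with the projections to $\Gal_K$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ and $Y$ be locally symmetric varieties over $K$, with data $(G,D)$ and $(H,D')$, and assume that $X$ has rank at least two. Consider the following conditions.
\begin{enumerate}
\item[(A)] The groups $\pi_1(X)$ and $\pi_1(Y)$ are commensurable over $\Gal_K$.
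\item[(B)] We have $G_{\Q_p}\cong H_{\Q_p}$ for every prime $p$. Moreover, for every $\gamma\in\Gal_\Q$ there is an isomorphism $b_\gamma\colon\Delta_G\to\Delta_H$ commuting with $\gamma$ such that
\begin{equation}\label{star}
b_\gamma(\tau z_G)\equiv\tau z_H \mod (\gamma-1)Z_H(\Qb)\qquad\text{for all }\tau\in\Gal_\Q.
\end{equation}
\end{enumerate}
Then {\rm (A)} implies {\rm (B)}. If the congruence kernels of $\tG$ and $\tH$ are finite, then {\rm (B)} implies {\rm (A)}.
\end{thm}

The Galois group acts through a finite quotient, so \eqref{star} is a finite combinatorial condition. Its case $\gamma=1$ already recovers what the geometric fundamental group loses at infinity.

\begin{cor}\label{domain}
Let $X$ and $Y$ be as in Theorem \ref{main}. If {\rm (A)} holds, then $D$ and $D'$ are biholomorphic and the two data have the same reflex field. In particular $\dim X=\dim Y$.

The domains are also biholomorphic if $X$ and $Y$ are defined over possibly different number fields and $\pi_1(X)\cong\pi_1(Y)$ as abstract profinite groups.
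\end{cor}

By analogy with CM types, we call $(G,D)$ \emph{primitive} if the identity is the only automorphism of $\Delta_G$ that fixes all the conjugates $\tau z_G$.

\begin{cor}\label{rigid}
Assume in addition that $(G,D)$ is primitive and that $G$ is quasi-split over every $\Q_p$. If {\rm (A)} holds, then $X_\C$ and $Y_\C$ have a common finite \'etale cover.
\end{cor}

This applies, for instance, to Hermitian spaces of odd dimension and primitive signature over any CM field, provided the rank is at least two. In general, however, reconstruction fails even up to finite covers.

\begin{cor}\label{flexible}
For every $n$ there are a number field $L$ and projective locally symmetric threefolds $X_1,\dots,X_n$ over $L$ such that the groups $\pi_1(X_i)$ are all isomorphic over $\Gal_L$, while for $i\ne j$ no finite cover of $X_i(\C)$ is homotopy equivalent to a finite cover of $X_j(\C)$.
\end{cor}

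\begin{rmk}
Two things are not settled here. We prove nothing about (A) when $X$ and $Y$ are both ball quotients. Also, the implication (B)$\Rightarrow$(A) needs finite congruence kernels. In rank at least two this finiteness is a conjecture of Serre. It is known for all isotropic groups and for most anisotropic types, but not, for example, for quaternionic Shimura surfaces \cite{PrR}. The three corollaries are unconditional.
\end{rmk}

\subsection{Strategy of the proof}
A CM point of $X$ splits the homotopy sequence, and the main theorem of complex multiplication describes the resulting Galois action in terms of id\`eles (Section \ref{sec:rec}). This description of $\pi_1(X)$ is in the spirit of \cite{IN}. At a prime $p$, the action is inner up to an element of a small finite group, the cokernel of $\tG(\F_p)\to G(\F_p)$. In Section \ref{sec:local} we show that the inertia groups above $p$ map to this cokernel through the conjugates of $z_G$. Together with superrigidity, this gives (B) in Section \ref{sec:nec}.

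For the converse it is not enough to compare outer Galois actions, because $\tG(\A_f)$ has an infinite centre. There is an obstruction class for each prime $p$, and all of them have to be killed by a single finite extension of $K$. In Section \ref{sec:suff} we show that their local invariants vanish outside a fixed finite set of places. The corollaries and some examples are in Section \ref{sec:appl}.

\subsection*{Notation}
\begin{itemize}
\item $\Qb$ is the algebraic closure of $\Q$ in $\C$, and $\Gal_k$ is the absolute Galois group of a field $k$.
\item $\A_f$ is the ring of finite ad\`eles of $\Q$. A subscript $p$ on a map to an ad\`elic group denotes its $p$-component.
\item The image in $G$ of $c\in\tG$ is $\bar c$, and the conjugation action of $g\in G$ on $\tG$ is written $c\mapsto{}^{g}c$.
\item $m$ is a multiple of $4$ that kills $Z_G$ and $Z_H$, and $\zeta=e^{2\pi i/m}$.
\item $\Fr$ is the $p$-power Frobenius, acting on the $\Fb_p$-points of a group over $\F_p$.
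\end{itemize}

\section{Shimura data and arithmetic groups}\label{sec:prel}
We recall the facts that we need, following \cite{De} and \cite{Mi}.

Let $h\in D$, let $\mu$ be its Hodge cocharacter, and let $T$ be a maximal torus through which $\mu$ factors. Write $\tT\subset\tG$ for the preimage of $T$. The multiple $m\mu$ lifts to a cocharacter $\nu$ of $\tT$, and by definition
$$z_G=\nu(\zeta).$$
This element is central, so it does not depend on $h$.

On each simple factor of $G_\C$ the cocharacter $\mu$ is either trivial or minuscule. Its conjugacy class is therefore given by a set $S_G\subset\Delta_G$ of special nodes, one for each non-compact factor of $G_\R$. The marked diagram $(\Delta_G,S_G)$ determines $D$, and the reflex field is the fixed field of the stabilizer of $S_G$ in $\Gal_\Q$ \cite[1.2, 2.3]{De}.

\begin{lemma}\label{nodes}
Let $b\colon\Delta_G\to\Delta_H$ be an isomorphism and let $\tau\in\Gal_\Q$. Then $b(\tau z_G)=\tau z_H$ if and only if $b(\tau S_G)=\tau S_H$.
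\end{lemma}

\begin{proof}
We have $\tau z_G=(\tau\nu)(\tau\zeta)$, and $\tau\zeta$ is a primitive $m$-th root of unity. So the first equality says that $b$ matches the classes of the two conjugated Hodge cocharacters modulo the coroot lattices. In an irreducible root system, zero and the dominant minuscule coweights are pairwise incongruent modulo the coroot lattice.
\end{proof}

By strong approximation, an arithmetic subgroup of $\tG(\Q)$ has open closure in $\tG(\A_f)$ \cite[Theorem 7.12]{PlR}. The \emph{congruence kernel} of $\tG$ is the kernel of $\widehat\Gamma\to\tG(\A_f)$, for any congruence subgroup $\Gamma\subset\tG(\Q)$. We use superrigidity in the following form.

\begin{thm}[Margulis {\cite[Chapter VIII, Theorem (B)]{Ma}}]\label{margulis}
Assume that $G$ has real rank at least two, and let $\Gamma\subset\tG(\Q)$ be arithmetic. Let $H$ be a linear algebraic group over a field $k$ of characteristic zero. Every homomorphism $\Gamma\to H(k)$ agrees on a subgroup of finite index with a morphism of algebraic groups $\tG_k\to H$.
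\end{thm}

\section{Complex multiplication and the fundamental group}\label{sec:rec}
Let $X/K$ be locally symmetric, of any rank. Fix a special point $h\in D$ and a maximal torus $T\subset G$, defined over $\Q$, through which $h$ factors. Let $\mu$ be the Hodge cocharacter of $h$. We normalize the Artin map as in the definition of canonical models in \cite[\S12]{Mi}. All that matters is that the same normalization is used for $X$ and for $Y$.

\begin{prop}\label{structure}
There are a finite extension $L/K$ splitting $T$, an open subgroup $\Pi=N\rtimes\Gal_L$ of $\pi_1(X)$ with $N\subset\pi_1(X_{\Qb})$, and continuous homomorphisms
$$\theta\colon N\to\tG(\A_f),\qquad r\colon\Gal_L\to T(\A_f)$$
with the following properties.
\begin{enumerate}
\item The group $N$ is the profinite completion of an arithmetic subgroup of $\tG(\Q)$, and $\theta$ is the natural map. In particular $\theta$ has open image, and its kernel lies in the congruence kernel.
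\item For $n\in N$ and $\sigma\in\Gal_L$ we have $\theta(\sigma n\sigma^{-1})={}^{r(\sigma)}\theta(n)$.
\item For almost all primes $p$, all places $v\mid p$ of $L$ and all $u\in\Oo_v^\times$, the element $r(\art_v(u))$ has $p$-component $\Nm_{L_v/\Q_p}\mu(u)$, and its other components are trivial.
\end{enumerate}
These properties persist when $L$ is replaced by a finite extension.
\end{prop}

\begin{proof}
The last assertion follows from the compatibility of the Artin map with norms.

Choose a neat compact open subgroup $U\subset G(\A_f)$ and a torsion-free arithmetic subgroup $\Gamma_1\subset\tG(\Q)$ whose image lies in $\Gamma\cap U$. Then $X_1=\Gamma_1\backslash D$ is a finite \'etale cover both of $X_\C$ and of a component of the Shimura variety $\Sh_U$ of $G$. Each of the two covers gives $X_1$ a model over $\Qb$. The two models agree, because $X_1$ has only finitely many automorphisms. The image $x\in X_1$ of $h$ is an algebraic point. Let $L$ be a totally imaginary number field which splits $T$ and over which $X_1$, the two maps and $x$ are defined. Then $\pi_1(X_1,x)=\widehat\Gamma_1\rtimes\Gal_L$ is open in $\pi_1(X)$.

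Since $G$ is adjoint, the tower $\Sh\to\Sh_U$ is a $U$-torsor. Pulling it back to $X_1$ and using the point $[h,1]$ above $x$, we get a homomorphism
$$\rho\colon\widehat\Gamma_1\rtimes\Gal_L\to U$$
which is the natural map on $\Gamma_1$. Let $W\subset\widehat\Oo_L^\times$ be the open subgroup of those $s$ with $\Nm_{L/\Q}\mu(s)\in U$. If $\sigma\in\Gal_L$ restricts to $\art(s)$ with $s\in W$, the reciprocity law at the special point $h$ reads
$$\sigma[h,1]=[h,\Nm_{L/\Q}\mu(s)].$$
Hence $\rho(\sigma)=\Nm_{L/\Q}\mu(s)$. These $\sigma$ form an open subgroup of $\Gal_L$. After replacing $L$ by its fixed field, the restriction $r$ of $\rho$ to $\Gal_L$ takes values in $T(\A_f)$ and satisfies (3).

Let $\theta\colon\widehat\Gamma_1\to\tG(\A_f)$ be the natural map. For $\sigma\in\Gal_L$, the homomorphisms $n\mapsto\theta(\sigma n\sigma^{-1})$ and $n\mapsto{}^{r(\sigma)}\theta(n)$ have the same composition with $\tG\to G$. So they differ by a continuous homomorphism to $Z_G(\A_f)$, which is an abelian group killed by $m$. Let $N$ be the intersection of the kernels of all continuous homomorphisms $\widehat\Gamma_1\to\Z/m$. It is characteristic, it is open because $\Gamma_1$ is finitely generated, and it satisfies (1) and (2).
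\end{proof}

We keep the notation $\rho\colon\Pi\to G(\A_f)$ for the homomorphism $n\sigma\mapsto\overline{\theta(n)}\,r(\sigma)$. The corresponding objects for $Y$ are denoted by $T',\Pi',N',\theta',r',\rho'$.

From now on we use the same field $L$ for $X$ and $Y$, and we assume that it is Galois over $\Q$ and contains $\zeta$. Then $\Gal_L$ acts trivially on both diagrams and on both centres. We also fix models of $G$, $H$, $T$ and $T'$ over $\Z[1/M]$ for some $M$, such that $G$ and $H$ are semisimple group schemes with maximal tori $T$ and $T'$.

\begin{defi}
A prime $p$ is \emph{good} if it does not divide $mM$, is unramified in $L$, and satisfies Proposition \ref{structure}(3) for both $X$ and $Y$.
\end{defi}

For a given $L$, almost all primes are good.

\section{The action of inertia}\label{sec:local}
Let $p$ be a good prime. The compact group $r_p(\Gal_L)$ lies in $T(\Z_p)$, and we denote by $\bar r_p\colon\Gal_L\to T(\F_p)$ its reduction. Put $Z=Z_G(\Qb_p)=Z_G(\Fb_p)$. We attach two invariants to $\bar r_p$.

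The first comes from the connecting homomorphism $\delta\colon G(\Q_p)\to\HH^1(\Q_p,Z)$. On $G(\Z_p)$ it factors through $G(\F_p)$ and takes values in the unramified subgroup $Z/(\Fr-1)Z$. Explicitly,
$$\delta(g)=\Fr(\tilde g)\,\tilde g^{-1}$$
for any lift $\tilde g\in\tG(\Fb_p)$ of $g\in G(\F_p)$. By Hensel's lemma, the kernel of $\delta$ on $G(\Z_p)$ is the image of $\tG(\Z_p)$.

The second is a lifting obstruction. For a local field $k$ and a continuous homomorphism $a\colon\Gal_k\to G(\Fb_p)$, let
$$\partial(a)\in\HH^2(k,Z)$$
be the obstruction to lifting $a$ to $\tG(\Fb_p)$. In this cohomology group $\Gal_k$ acts \emph{trivially} on $Z$. It is a familiar principle that such obstructions are governed by Hodge cocharacters (see \cite{Pa}), and in our situation the computation is elementary.

Let $\iota\colon\Qb\to\Qb_p$ be an embedding. It defines a place $v$ of $L$, with residue field $\F_q$, where $q=p^f\equiv1\bmod m$. Choose a character $\omega\colon\Gal_{L_v}\to\F_q^\times$ which sends $\art_v(u)$ to the residue class of $u$ for all $u\in\Oo_v^\times$. Let $\kappa\in\HH^2(L_v,\Z/m)$ be the obstruction to extracting an $m$-th root of $\omega$ with values in $\Fb_p^\times$. Here we identify $\Z/m$ with the $m$-th roots of unity by means of $\iota\zeta$. Note that $\omega$ and $\kappa$ do not depend on $G$.

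\begin{lemma}\label{local}
With this notation, the following hold.
\begin{enumerate}
\item If $t\in\Gal_{L_v}$ lies in the inertia group and $\omega(t)^{(q-1)/m}=(\iota\zeta)^k$, then $\delta(\bar r_p(t))$ is the class of $(\iota z_G)^k$. Every value of $k$ occurs.
\item The class $\partial(\bar r_p|_{\Gal_{L_v}})$ is the image of $\kappa$ under the map $\Z/m\to Z$ that sends $1$ to $\prod_{i=0}^{f-1}\Fr^i(\iota z_G)$. In particular, it depends only on the class of $\iota z_G$ modulo $(\Fr-1)Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Through $\iota$ we regard $\mu$ and $\nu$ as cocharacters defined over $\F_q$. By Proposition \ref{structure}(3),
\begin{equation}\label{tame}
\bar r_p|_{\Gal_{L_v}}=a_0\cdot\prod_{i=0}^{f-1}\Fr^i\circ\,\mu\circ\omega,
\end{equation}
where $a_0\colon\Gal_{L_v}\to T(\F_p)$ is unramified.

(1) Choose $w\in\Fb_p^\times$ with $w^m=\omega(t)$. Then $\nu(w)$ lifts $\mu(\omega(t))$, so $s=\prod_{i=0}^{f-1}\Fr^i(\nu(w))$ lifts $\bar r_p(t)$. We compute
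$$\Fr(s)s^{-1}=\Fr^f(\nu(w))\,\nu(w)^{-1}=\nu(w^{q-1})=\nu(\iota\zeta)^k=(\iota z_G)^k.$$
Every $k$ occurs because $\omega$ maps the inertia group onto $\F_q^\times$.

(2) On homomorphisms with values in $T(\Fb_p)$, the map $\partial$ is the connecting map of the exact sequence of trivial $\Gal_{L_v}$-modules
$$1\to Z\to\tT(\Fb_p)\to T(\Fb_p)\to1.$$
So it is additive and commutes with the action of $\Fr$ on the coefficients. It kills $a_0$, because $\HH^2(\widehat\Z,Z)=0$. The pair $(\nu,\mu)$ maps the Kummer sequence of $\Fb_p^\times$ to the sequence above. Hence $\partial(\mu\circ\omega)$ is the image of $\kappa$ under $1\mapsto\iota z_G$, and the formula follows from \eqref{tame}. Finally, $\Fr^f$ acts trivially on $Z$, so $1+\Fr+\dots+\Fr^{f-1}$ kills $(\Fr-1)Z$.
\end{proof}

\section{From the fundamental group to the Shimura datum}\label{sec:nec}
In this section we prove that (A) implies (B). Let $\alpha\colon\Pi_1\to\Pi_1'$ be an isomorphism over $\Gal_K$ between open subgroups of $\pi_1(X)$ and $\pi_1(Y)$. After shrinking them we can assume that $\Pi_1\subset\Pi$ and $\Pi_1'\subset\Pi'$. The first step is the standard use of superrigidity, as in \cite{Aka,KK}. We include the proof because we need the conclusion on all of $\Pi_1$, and without any assumption on the rank of $Y$.

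\begin{prop}\label{phi}
For every prime $p$ there is an isomorphism $\varphi_p\colon G_{\Q_p}\to H_{\Q_p}$ such that $\varphi_p\circ\rho_p=\rho_p'\circ\alpha$ on $\Pi_1$.
\end{prop}

\begin{proof}
The group $N_1=\Pi_1\cap N$ is the profinite completion of an arithmetic subgroup of $\tG(\Q)$, and $\alpha(N_1)$ is open in $N'$. So $\rho'_p\circ\alpha$ maps every open subgroup of $N_1$ onto an open, and hence Zariski dense, subgroup of $H(\Q_p)$.

By Theorem \ref{margulis} and continuity, there is a morphism $\tG_{\Q_p}\to H_{\Q_p}$ whose composition with $\theta_p$ agrees with $\rho'_p\circ\alpha$ on an open subgroup $N_2\subset N_1$. This morphism is surjective. As $H$ is adjoint, it factors through a surjection $\varphi_p\colon G_{\Q_p}\to H_{\Q_p}$.

Since $N_1$ is topologically finitely generated, we can take $N_2$ normal in $\Pi_1$. For $\pi\in\Pi_1$, the elements $\varphi_p\rho_p(\pi)$ and $\rho'_p\alpha(\pi)$ then act in the same way by conjugation on the Zariski dense subgroup $\rho'_p\alpha(N_2)$. As $H$ has trivial centre, they are equal.

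It remains to see that $\varphi_p$ is injective. Let $I_G$ and $I_H$ be the sets of simple factors of $G_{\Qb}$ and $H_{\Qb}$. Both are transitive $\Gal(L/\Q)$-sets. The surjection $\varphi_p$ identifies $H_{\Q_p}$ with a direct factor of $G_{\Q_p}$, so it gives an injection $I_H\to I_G$ that is equivariant for a decomposition group at $p$. By Chebotarev's theorem, each element of $\Gal(L/\Q)$ has at most as many fixed points on $I_H$ as on $I_G$. On both sets the average number of fixed points is $1$, so equality holds for every element. Applied to the identity this gives $|I_G|=|I_H|$, and therefore each $\varphi_p$ is an isomorphism.
\end{proof}

\begin{proof}[Proof that {\rm (A)} implies {\rm (B)}]
Proposition \ref{phi} gives the local isomorphisms. The map $\delta$ kills the image of $\tG(\Q_p)$, so $\delta(\rho_p(n\sigma))=\delta(r_p(\sigma))$ for $n\in N$ and $\sigma\in\Gal_L$, and likewise for $Y$. Since $\alpha$ is compatible with the projections to $\Gal_K$, we obtain
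\begin{equation}\label{characters}
\varphi_{p*}\,\delta(r_p(\sigma))=\delta(r'_p(\sigma))
\end{equation}
for all $p$ and all $\sigma$ in the image of $\Pi_1$. This image is open and does not depend on $p$. After enlarging $L$ once, \eqref{characters} holds on $\Gal_L$ for every $p$.

Let $p$ be good for this $L$. Evaluating \eqref{characters} on inertia and using Lemma \ref{local}(1), we find
\begin{equation}\label{padic}
\varphi_p(\iota z_G)\equiv\iota z_H\mod(\Fr-1)Z_H(\Qb_p)\qquad\text{for every }\iota\colon\Qb\to\Qb_p.
\end{equation}
Now let $\gamma\in\Gal_\Q$. By Chebotarev's theorem there are a good prime $p$ and an embedding $\iota_0\colon\Qb\to\Qb_p$ for which $\gamma|_L$ is the Frobenius element. Through $\iota_0$, the isomorphism $\varphi_p$ induces an isomorphism $b_\gamma\colon\Delta_G\to\Delta_H$ that commutes with $\gamma$. The congruences \eqref{padic} for the embeddings $\iota=\iota_0\tau$ are exactly \eqref{star}.
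\end{proof}

\section{From the Shimura datum to the fundamental group}\label{sec:suff}
The converse follows from the next statement, which needs no assumption on ranks or congruence kernels.

\begin{prop}\label{adelic}
Assume {\rm (B)}. Then, for some finite extension $L''/L$, the topological groups
$$\tG(\A_f)\rtimes_r\Gal_{L''}\qquad\text{and}\qquad\tH(\A_f)\rtimes_{r'}\Gal_{L''}$$
are isomorphic over $\Gal_{L''}$.
\end{prop}

\begin{proof}
Throughout the proof, good primes are those that are good for $L$. Let $\Sigma$ be the finite set of the remaining primes.

\emph{Step 1: the local isomorphisms.} For $p\in\Sigma$ choose any isomorphism $\varphi_p\colon G_{\Q_p}\to H_{\Q_p}$. For $p\notin\Sigma$ choose an embedding $\iota_0\colon\Qb\to\Qb_p$ and a corresponding Frobenius element $\gamma$. Adjoint semisimple group schemes over $\Z_p$ are quasi-split, and every Frobenius-equivariant isomorphism of their Dynkin diagrams comes from an isomorphism of group schemes \cite[\S7.2]{Co}. So $b_\gamma$ is induced by an isomorphism $\varphi_p\colon G_{\Z_p}\to H_{\Z_p}$. Every embedding $\Qb\to\Qb_p$ has the form $\iota_0\tau$, so \eqref{star} shows that \eqref{padic} holds.

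The $\varphi_p$ define isomorphisms $G(\A_f)\to H(\A_f)$ and $\tG(\A_f)\to\tH(\A_f)$, both denoted by $\varphi$. Put $a=\varphi\circ r$. It suffices to find $L''$ and a continuous map $c\colon\Gal_{L''}\to\tH(\A_f)$ such that
\begin{equation}\label{cocycle}
\overline{c(\sigma)}\,r'(\sigma)=a(\sigma),\qquad c(\sigma\sigma')=c(\sigma)\cdot{}^{r'(\sigma)}c(\sigma').
\end{equation}
Indeed, $(g,\sigma)\mapsto(\varphi(g)c(\sigma),\sigma)$ is then the required isomorphism. We construct the components $c_p$ separately, with values in $\tH(\Z_p)$ for $p\notin\Sigma$, over a field that does not depend on $p$.

\emph{Step 2: the outer actions.} Let $p\notin\Sigma$. The quotient of the characters $\delta\circ a_p$ and $\delta\circ r'_p$ of $\Gal_L$ is killed by $m$. It is unramified outside $\Sigma\cup\{p\}$ by Proposition \ref{structure}(3). It is unramified above $p$ by \eqref{padic} and Lemma \ref{local}(1). Let $L'$ be the maximal abelian extension of $L$ of exponent dividing $m$ that is unramified outside $\Sigma$. This is a finite extension, and
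$$\delta\circ a_p=\delta\circ r'_p\quad\text{on }\Gal_{L'}\quad\text{for all }p\notin\Sigma.$$

\emph{Step 3: the obstruction classes.} Let $p\notin\Sigma$, and let $P\subset H(\Z_p)\times H(\Z_p)$ be the group of pairs with the same image under $\delta$. There is a central extension
\begin{equation}\label{extension}
1\to Z_H(\F_p)\to\tH(\Z_p)\rtimes H(\Z_p)\to P\to1,
\end{equation}
in which $(c,g)$ maps to $(\bar cg,g)$. By Step 2, the pair $(a_p,r'_p)$ is a homomorphism $\Gal_{L'}\to P$. A lift of it through \eqref{extension} is the same thing as a map $c_p$ satisfying \eqref{cocycle}. Let
$$o_p\in\HH^2(L',Z_H(\F_p))$$
be the obstruction to such a lift, the action on the coefficients being trivial.

\textbf{Claim:} the class $o_p$ vanishes at every finite place $w$ of $L'$ that does not lie above $\Sigma$.

If $w\nmid p$, then $a_p$ and $r'_p$ are unramified at $w$, and the claim is clear. Let $w\mid p$, and put $Z=Z_H(\Fb_p)$. Since $L'_w$ contains the $m$-th roots of unity, local duality gives a functorial isomorphism $\HH^2(L'_w,A)\cong A$ for finite trivial modules $A$ killed by $m$. So it is enough to show that the image of $o_p$ in $\HH^2(L'_w,Z)$ is zero.

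Reduction modulo $p$ maps \eqref{extension} to the analogous extension of $H(\Fb_p)\times H(\Fb_p)$ by $Z$. The map $(y,y')\mapsto(yy'^{-1},\bar y')$ identifies the middle term of this extension with the quotient of $\tH(\Fb_p)\times\tH(\Fb_p)$ by the diagonal copy of $Z$. Hence the image of $o_p$ is the restriction to $L'_w$ of
$$\partial(\bar a_p|_{\Gal_{L_v}})-\partial(\bar r'_p|_{\Gal_{L_v}}),$$
where $v$ is the place of $L$ below $w$. This difference is zero by \eqref{padic} and Lemma \ref{local}(2), and the claim follows.

\emph{Step 4: conclusion.} Choose a finite extension $L''/L'$ whose local degrees at all places above $\Sigma$ are divisible by $m$. Over $L'$, the module $Z_H(\F_p)$ is a product of groups of $d$-th roots of unity with $d\mid m$. So $o_p$ is a tuple of Brauer classes killed by $m$. Over $L''$ these classes vanish above $\Sigma$ by the choice of $L''$, and at the other finite places by the claim. There are no real places. By the Brauer--Hasse--Noether theorem $o_p$ vanishes over $L''$, for all $p\notin\Sigma$ at once. This gives $c_p$ for $p\notin\Sigma$.

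For each of the finitely many $p\in\Sigma$, choose a compact open subgroup of $\tH(\Q_p)$ that maps isomorphically onto an open subgroup of $H(\Q_p)$. After enlarging $L''$, the homomorphisms $a_p$ and $r'_p$ lift to homomorphisms $\tilde a_p$ and $\tilde r'_p$ with values in that subgroup. Then $c_p(\sigma)=\tilde a_p(\sigma)\tilde r'_p(\sigma)^{-1}$ satisfies \eqref{cocycle}.
\end{proof}

\begin{proof}[Proof that {\rm (B)} implies {\rm (A)}]
Replace $L$ by $L''$. By Proposition \ref{structure}, the map
$$\Pi\to\tG(\A_f)\rtimes_r\Gal_L,\qquad n\sigma\mapsto(\theta(n),\sigma)$$
is a homomorphism with open image. Its kernel is finite because the congruence kernel is finite. So it identifies an open subgroup of $\pi_1(X)$ with a compact open subgroup of the target, and the same holds for $Y$. By Proposition \ref{adelic} the two targets are isomorphic over $\Gal_L$. The intersection of two compact open subgroups is open in both, which proves (A).
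\end{proof}

\section{Applications and examples}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{domain}]
Take $\gamma=1$ in (B). By Lemma \ref{nodes}, the isomorphism $b=b_1$ satisfies $b(\tau S_G)=\tau S_H$ for all $\tau$. For $\tau=1$ this says that the marked diagrams are isomorphic, so $D\cong D'$. Moreover $\tau S_G=S_G$ if and only if $\tau S_H=S_H$, so the reflex fields agree.

Now suppose that $X/K$ and $Y/K'$ have abstractly isomorphic fundamental groups. The absolute Galois group of a number field has no non-trivial closed normal subgroup that is topologically finitely generated \cite[Proposition 16.11.6]{FJ}. So the isomorphism respects the geometric subgroups and induces an isomorphism $\Gal_K\cong\Gal_{K'}$. By the Neukirch--Uchida theorem \cite[Theorem 12.2.1]{NSW}, the latter comes from an automorphism of $\Qb$. Hence a conjugate $Y^\dagger$ of $Y$ is defined over $K$ and satisfies $\pi_1(Y^\dagger)\cong\pi_1(X)$ over $\Gal_K$.

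By the theorem of Kazhdan, Borovoi and Milne on conjugates of Shimura varieties (see \cite{MS}), a finite \'etale cover of $Y^\dagger$ is locally symmetric, with domain biholomorphic to $D'$. The first part now applies over a finite extension of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $b=b_1$. For every $\sigma\in\Gal_\Q$, the isomorphism $\sigma^{-1}b\sigma$ also sends each $\tau z_G$ to $\tau z_H$. By primitivity it equals $b$, so $b$ is Galois equivariant. The isomorphisms $G\to H$ that induce $b$ therefore form a $G$-torsor $I$ over $\Q$.

For every $p$ both groups are quasi-split over $\Q_p$, so $I(\Q_p)\neq\emptyset$. Since $b(S_G)=S_H$, the classification of Hermitian symmetric domains \cite[1.2]{De} gives a point of $I(\R)$ that carries $D$ to $D'$. Torsors under adjoint groups satisfy the Hasse principle \cite[Theorem 6.22]{PlR}, so $I(\Q)\ne\emptyset$. As $G(\Q)$ is dense in $G(\R)$, there is a point of $I(\Q)$ in every connected component of $I(\R)$. We obtain an isomorphism $(G,D)\cong(H,D')$, and under it the two arithmetic groups are commensurable.
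\end{proof}

\begin{proof}[Proof of Corollary \ref{flexible}]
Let $F=\Q(\sqrt2)$, with real places $\infty_1$ and $\infty_2$. Let $k$ be odd with $2^k\ge n$, and let $p_1,\dots,p_k$ be distinct primes that split in $F$. There are $2^k$ quaternion algebras $B/F$ which ramify exactly at $\infty_2$ and at one of the two places above each $p_i$.

For each such $B$, let $G_B$ be the restriction of scalars to $\Q$ of the adjoint unitary group of the Hermitian form $x\bar x+y\bar y$ on $B^2$. This unitary group has type $C_2=B_2$. It is split where $B$ is split, it is compact at $\infty_2$, and it is the unique non-split form at the finite places where $B$ ramifies. Thus $G_B$ is anisotropic of real rank two, and it defines projective threefolds covered by the Siegel space of genus two. The congruence kernel is finite for groups of this type \cite{PrR}.

The groups $G_B$ are isomorphic to each other over every $\Q_p$: at $p_i$ one only has to exchange the two factors if necessary. They also have the same marked Dynkin diagram, with the same Galois action. So (B) holds with $b_\gamma$ the identity. By Theorem \ref{main}, the arithmetic fundamental groups of the $2^k$ threefolds, taken over a common number field $K$, contain open subgroups that are all isomorphic over $\Gal_K$. These subgroups have the same image $\Gal_L$ in $\Gal_K$, and they define the required covers over $L$.

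If two of these threefolds had homotopy equivalent finite covers, Theorem \ref{margulis} over the field $\Q$ would give $G_B\cong G_{B'}$. Such an isomorphism induces an automorphism of $F$ that preserves the compact place $\infty_2$, and this automorphism must be the identity. Then $B$ and $B'$ ramify at the same places, so $B\cong B'$.
\end{proof}

We end with two examples, which lie at opposite extremes.
\begin{enumerate}
\item (Unitary groups) Consider Hermitian spaces over $\Q(i)$ of signatures $(5,2)$ and $(4,3)$. Since the dimension is odd, both unitary groups are quasi-split at every prime, so their finite ad\`elic groups are isomorphic. Both are isotropic and have finite congruence kernel. The corresponding varieties have dimensions $10$ and $12$, and their geometric fundamental groups have isomorphic open subgroups. By Corollary \ref{domain}, their arithmetic fundamental groups do not. Both data are primitive, because the symmetry of the diagram $A_6$ moves the marked node. By Corollary \ref{rigid}, each of these varieties is determined among all locally symmetric varieties, up to finite \'etale covers, by its arithmetic fundamental group.

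\item (Hilbert modular varieties) Let $G=\Res_{F/\Q}\mathrm{PGL}_2$ and $H=\Res_{F'/\Q}\mathrm{PGL}_2$, with $F$ and $F'$ totally real of degree at least two. Here $z_G$ and $z_H$ equal $(-1,\dots,-1)$, so every isomorphism of diagrams satisfies \eqref{star}. By Chebotarev's theorem, the second half of (B) then follows from the first. Hence the two arithmetic fundamental groups are commensurable over $\Gal_K$ if and only if $F\otimes\Q_p\cong F'\otimes\Q_p$ for every $p$. In this case the Galois action adds nothing to the geometric fundamental group.
\end{enumerate}

\end{document}
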